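# The exact size of continued fraction frequency sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liao and Ma computed the Hausdorff dimension $D$ of the set of numbers whose partial quotients have prescribed frequencies. We determine the Hausdorff and packing measures of this set for every gauge function. We do the same for its intersection with the $\psi$-approximable numbers, and for all level sets of countably many bounded, symbolically uniformly continuous observables. In particular, the packing dimension is $D$, and the points with irrationality exponent $\tau$ have Hausdorff dimension $2D/\tau$. We also show that the Fan–Liao–Ma supremum has a unique maximiser, and we find the largest dimension of an ergodic measure with given frequencies when the Lyapunov exponent is infinite.

## 1. Introduction

Let $X=(0,1)\setminus\mathbb Q$, let $T$ be the Gauss map, and let $\gamma$ be the Gauss measure. For a word $w=w_1\dots w_n$ of positive integers, let $I_w$ be the open cylinder interval and $q_w$ the denominator of $\xi_w=[0;w_1,\dots,w_n]$. The word formed by the first $n$ partial quotients of $x$ is $x|n$. An invariant measure $\mu$ has entropy $h(\mu)$ and Lyapunov exponent $\lambda(\mu)=2\int|\log x|\,d\mu$.

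### Known results

For a probability vector $p=(p_j)_{j\ge1}$, let $\mathcal E_p$ be the set of $x\in X$ in which each digit $j$ has frequency $p_j$. Improving the lower bounds of Kinney–Pitcher [KP] and Billingsley–Henningsen [BH], Fan, Liao and Ma [FLM] proved
$$\dim_H\mathcal E_p=\max\Big\{\frac12,\ \sup_\mu\frac{h(\mu)}{\lambda(\mu)}\Big\}.\tag{1.1}$$
The supremum is over ergodic $\mu$ with $\mu(I_j)=p_j$ for all $j$ and $\lambda(\mu)<\infty$, and is $0$ if there are none.

More generally, let $f_1,f_2,\dots:X\to\mathbb R$ be bounded, with $\operatorname{var}_nf_i\to0$ for each $i$. Here $\operatorname{var}_n$ is the supremum of the oscillations on cylinders of length $n$. Write $S_nf=\sum_{k<n}f\circ T^k$. A **level set** is a nonempty set
$$E=\{x\in X: S_nf_i(x)/n\to\alpha_i\ \text{ for all } i\}.$$
Examples are the sets $\mathcal E_p$ (also when $\sum p_j<1$), sets with prescribed block frequencies, and sets of generic points. We call $E$ **typical** if $\alpha_i=\int f_i\,d\gamma$ for all $i$, and **atypical** otherwise. Typical level sets have full Lebesgue measure, and atypical ones are null.

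Fan, Jordan, Liao and Rams [FJLR] extended (1.1) to all level sets, and to general expanding maps with infinitely many full branches. Fan, Li and Ma [FLiM] treated generic points, and Jaerisch and Takahasi [JT] allowed neutral periodic points. These results determine the Hausdorff dimension.

For *finite* systems of similarities, Ma, Wen and Wu [MWW] classified the gauges that give frequency sets zero or infinite measure. Intersections of Jarník sets with other fractals are studied in [CF, Ta]. To my knowledge, the critical Hausdorff measure of an atypical $\mathcal E_p$ was not known, nor was the size of its well approximable part.

### New results

A **gauge** is a continuous non-decreasing function $g$ with $g(0)=0$ and $g(r)>0$ for $r>0$. The associated Hausdorff and packing measures are $\mathcal H^g$ and $\mathcal P^g$. Packings consist of disjoint open intervals $J$ centred in the set, weighted by $g(|J|)$.

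Let $\psi:\mathbb N\to(0,\infty)$ be non-increasing with $\psi(q)\le q^{-2}$, and put
$$W(\psi)=\{x\in X:|x-b/q|<\psi(q)\text{ for infinitely many reduced }b/q\}.$$
The choice $\psi(q)=q^{-2}$ gives $W(\psi)=X$. Define
$$N_s(q,r)=\begin{cases}q^{2s}\,\psi(q)/r,& q^2\psi(q)^2\le r\le\psi(q),\\[2pt] (q^2\psi(q))^{2s-1}\,r^{-s},&0<r\le q^2\psi(q)^2,\end{cases}$$
$$\Lambda_s(q)=\inf_{0<r\le\psi(q)}N_s(q,r)\,g(r).$$
The two formulas for $N_s$ agree at the common endpoint.

In Theorems A and B, $U\subset(0,1)$ is any nonempty open interval and $Y=E\cap W(\psi)\cap U$.

**Theorem A.** *Let $E$ be an atypical level set and $D=\dim_HE$. Then $1/2\le D<1$, and the following hold for every gauge $g$.*

1. *If $\Lambda_s$ is bounded for some $s\in(D,1)$, then $\mathcal H^g(Y)=0$. Otherwise $Y$ has non-$\sigma$-finite $\mathcal H^g$-measure.*
2. *If $\liminf_{r\to0}\frac{\log g(r)}{\log r}>D$, then $\mathcal P^g(Y)=0$. Otherwise $Y$ has non-$\sigma$-finite $\mathcal P^g$-measure.*

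**Theorem B.** *Let $E$ be a typical level set.*

1. *Suppose $g(r)/r\uparrow\infty$ as $r\downarrow0$. If $\sum_q q\,g(\psi(q))<\infty$, then $\mathcal H^g(Y)=0$. Otherwise $Y$ has non-$\sigma$-finite $\mathcal H^g$-measure.*
2. *If $\limsup_{r\to0}g(r)/r=\infty$, then $Y$ has non-$\sigma$-finite $\mathcal P^g$-measure.*

Thus Jarník's theorem holds inside the set of continued fraction normal numbers.

The hypotheses on $g$ in Theorem B lose nothing. If the lower (respectively upper) limit of $g(r)/r$ is finite, then $\mathcal H^g$ (respectively $\mathcal P^g$) is a finite multiple of Lebesgue measure, and Khintchine's theorem applies. If $g(r)/r\to\infty$ non-monotonically, use $g^*(r)=r\inf_{t\le r}g(t)/t$. Subdividing intervals gives $\mathcal H^{g^*}\le\mathcal H^g\le2\mathcal H^{g^*}$.

**Corollary.** *Let $E$ be any level set and $D=\dim_HE$. For $E=\mathcal E_p$, this is the number (1.1).*

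1. *If $E$ is atypical, then $\mathcal H^g(E)=\infty$ when $\limsup_{r\to0}\frac{\log g(r)}{\log r}\le D$, and $\mathcal H^g(E)=0$ otherwise. In particular $\mathcal H^D(E)=\infty$.*
2. *$\dim_PE=\dim_P(E\cap W(\psi))=D$ for every $\psi$.*
3. *For $2\le\tau<\infty$, the points of $E$ with irrationality exponent exactly $\tau$ form a set of Hausdorff dimension $2D/\tau$. Its measure in that dimension is infinite, unless $E$ is typical and $\tau=2$.*

Part 1 depends on the Gauss map: it is false for the general maps of [FJLR], as we show in Section 6.

The last theorem solves the variational problem in (1.1), and its analogue in the case where the supremum there is empty. Let $\mathcal A=\{j:p_j>0\}$. Let $\mathcal M(p)$ be the set of invariant probability measures with $\mu(I_j)=p_j$ for all $j$. Put $\dim_H\mu=\inf\{\dim_HS:\mu(S)=1\}$. For weights $(c_j)_{j\in\mathcal A}$, write $c_w=c_{w_1}\cdots c_{w_n}$.

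**Theorem C.** *Let $p$ be a probability vector.*

1. *Suppose $\sum p_j\log j<\infty$. Then $d=\sup_{\mathcal M(p)}h/\lambda$ is attained by exactly one measure $\mu_p$. It is ergodic, and there are weights $c_j>0$ such that*
$$\tfrac1{64}\,c_wq_w^{-2d}\le\mu_p(I_w)\le16\,c_wq_w^{-2d}\quad\text{for all words }w\text{ over }\mathcal A.$$
*It is not a Bernoulli measure unless $p$ is a point mass.*
2. *Suppose $\sum p_j\log j=\infty$. Then the maximum of $\dim_H\mu$ over ergodic $\mu\in\mathcal M(p)$ exists and equals*
$$\sigma(p)=\inf\Big\{s\ge0:\sum_{j\in\mathcal A}p_j\log^+\frac1{p_j\,j^{2s}}<\infty\Big\}\le\frac12 .$$

By part 1, the Kinney–Pitcher lower bound, which uses the Bernoulli measure, is never sharp. In part 2, taking $p_j\asymp1/(j\log^2(j+1))$ gives an ergodic measure with infinite Lyapunov exponent and dimension $1/2$. By contrast, Pérez Pereira [PP] showed that a large class of infinite entropy Gibbs measures have dimension $0$.

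**Methods and credit.** The concatenation of long stages in Section 4 is standard in multifractal analysis; see [FJLR]. Letting the stages approach the critical dimension slowly from above follows the perturbation idea of [MWW]. Section 5 adapts the mass transference idea of Beresnevich and Velani [BV]. The construction of a Gibbs measure from almost multiplicative weights in Section 7 is standard. Formula (1.1) is not used in the proofs.

## 2. Preliminaries

We use the following classical facts [Kh]. The empty word has $q=1$ and $\xi=0$.
$$q_uq_v\le q_{uv}\le2q_uq_v,\qquad \prod w_i\le q_w\le\prod(w_i+1),$$
$$q_w\ge2^{(|w|-1)/2},\qquad \tfrac12q_w^{-2}\le|I_w|\le q_w^{-2},\qquad q_w^2\le|(T^{|w|})'|\le4q_w^2\ \text{ on }I_w.$$
Put $d_a=1/(q_wq_{wa})$. Then $d_1=|I_w|$ and $d_{a+1}\ge d_a/2$. The cylinder $I_{wa}$ consists of the points of $I_w$ whose distance from the endpoint $\xi_w$ lies in $(d_{a+1},d_a)$. In particular,
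$$\frac1{3aq_w^2}<|x-\xi_w|<\frac1{q_wq_{wa}}\le\frac1{aq_w^2}\qquad(x\in I_{wa}).\tag{2.1}$$
Legendre's theorem says that a reduced fraction with $|x-b/q|<1/(2q^2)$ equals $\xi_w$ for a prefix $w$ of $x$.

**Lemma 1.** *Let $\mu$ be a nonzero finite measure carried by $Y$, and let $\omega(r)$ be the supremum of $\mu(J)$ over intervals of length at most $r$.*

- *If $\omega(r)/g(r)\to0$ as $r\to0$, then $Y$ is non-$\sigma$-finite for $\mathcal H^g$.*
- *If $\liminf_{r\to0}\omega(2r)/g(r)=0$, then $Y$ is non-$\sigma$-finite for $\mathcal P^g$.*

*Proof.* In the first case $\mu^*(S)\le\eta\,\mathcal H^g(S)$ for every set $S$ and every $\eta>0$. So sets of finite $\mathcal H^g$-measure are $\mu$-null.

In the second case, a maximal $r$-separated subset of $S$ has at least $\mu^*(S)/\omega(2r)$ points. The open intervals of length $r$ centred at these points are disjoint. So sets of finite packing premeasure are $\mu$-null. A set of $\sigma$-finite $\mathcal P^g$-measure is covered by countably many such sets. ∎

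### Good words

Given a level set $E$, define $F=(F_i):X\to\ell^\infty$ by
$$F_i=\frac{f_i-\alpha_i}{i\,(1+\|f_i-\alpha_i\|_\infty)}.$$
Since $|F_i|\le1/i$, we have $\operatorname{var}_nF\to0$ and $E=\{x:\|S_nF(x)\|=o(n)\}$. Put
$$V(n)=\sum_{j=0}^n\operatorname{var}_jF=o(n),\qquad\Delta(w)=\sup_{x\in I_w\cap X}\|S_{|w|}F(x)\|.$$
Then
$$\Delta(w)\le|w|,\qquad\Delta(uv)\le\Delta(u)+\Delta(v),\qquad x\in E\iff\Delta(x|n)=o(n).\tag{2.2}$$
Comparing two points whose expansions differ in a single digit gives
$$\Delta(u1v)\le\Delta(uav)+V(|uav|)\qquad(a\in\mathbb N).\tag{2.3}$$

Let $G_\varepsilon=\{w:\Delta(w)\le\varepsilon|w|\}$. This set is closed under concatenation. Define
$$Z_n(\varepsilon,s)=\sum_{w\in G_\varepsilon,\ |w|=n}q_w^{-2s},\qquad\delta=\inf\Big\{s:\sum_nZ_n(\varepsilon,s)<\infty\text{ for some }\varepsilon>0\Big\}.$$
We prove Theorem A with $\delta$ in place of $D$, and then deduce that $\delta=D$.

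**Lemma 2.** *Let $E$ be atypical. Then $1/2\le\delta<1$. For every $\varepsilon>0$ there are an exponent $s\in(\delta,1)$, a finite set $\mathcal B\subset G_\varepsilon$ of words of equal positive length, and a probability vector $\pi$ on $\mathcal B$ such that*
$$\pi(v)\le(2q_v)^{-2s}\qquad(v\in\mathcal B).$$

The strict inequality $s>\delta$ is what allows us to treat every critical gauge.

*Proof.* If $w$ is a long prefix of a point of $E$, then $wa\in G_\varepsilon$ for all $a$, by (2.2). Since $\sum_a1/a=\infty$,
$$Z_n(\varepsilon,1/2)=\infty\quad\text{for all large }n.\tag{2.4}$$
Hence $\delta\ge1/2$.

For $s>1/2$, put $P_\varepsilon(s)=\limsup\frac1n\log Z_n(\varepsilon,s)$. This is at most $\log\zeta(2s)$. It exceeds $-\infty$, because $G_\varepsilon$ contains all powers of some word. It is convex by Hölder's inequality, and hence continuous on $(1/2,\infty)$.

*Proof that $\delta<1$.* Choose $f=\pm F_i$ with $\int f\,d\gamma=2c>0$. The function $\varphi(w)=\inf_{I_w\cap X}S_{|w|}f-c|w|$ is superadditive, and $\varphi\le0$ on $G_c$. So for $\theta>0$ the finite sums
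$$\Phi_n(\theta)=\sum_{|w|=n}q_w^{-2}e^{-\theta\varphi(w)}$$
are submultiplicative in $n$ and dominate $Z_n(c,1)$.

By the ergodic theorem, $\varphi(x|m)/m\to c$ boundedly and Lebesgue almost everywhere. Therefore
$$\Phi_m\Big(\frac1{cm}\Big)\le2\int_0^1e^{-\varphi(x|m)/(cm)}\,dx\longrightarrow\frac2e<1 .$$
Fix a large $m$ and take $\theta=1/(cm)$. Submultiplicativity gives $P_c(1)<0$. By continuity $P_c(s)<0$ for some $s<1$, so $\delta<1$.

*Construction of $\mathcal B$.* We claim that $\sup_nZ_n(\varepsilon,\delta)=\infty$. For $\delta=1/2$ this is (2.4).

If $\delta>1/2$, then $P_{\varepsilon/2}\ge0$ on $(1/2,\delta)$, so $P_{\varepsilon/2}(\delta)\ge0$. Let $m=\lfloor\varepsilon n/2\rfloor$. Appending any word of length $m$ to a word of length $n$ in $G_{\varepsilon/2}$ gives a word in $G_\varepsilon$. Since $\sum_{|v|=m}q_v^{-2}\ge1$, we obtain
$$Z_{n+m}(\varepsilon,\delta)\ge\tfrac14Z_n(\varepsilon/2,\delta)\sum_{|v|=m}q_v^{-2\delta}\ge\tfrac14\,2^{(m-1)(1-\delta)}Z_n(\varepsilon/2,\delta).$$
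The right side is unbounded because $\delta<1$. This proves the claim.

So there is a finite $\mathcal B\subset G_\varepsilon$, of words of one length, with $\sum_{\mathcal B}(2q_v)^{-2\delta}>1$. The same inequality holds with some $s\in(\delta,1)$ in place of $\delta$. Normalising the weights $(2q_v)^{-2s}$ gives $\pi$. ∎

## 3. Theorem A: the null cases

Fix $s\in(\delta,1)$. Choose $\varepsilon>0$ and $s'<s$ with $\sum_{w\in G_{2\varepsilon}}q_w^{-2s'}<\infty$. The set $E$ lies in the increasing union of the sets
$$E^{(m)}=\{x\in X:x|n\in G_\varepsilon\text{ for all }n\ge m\}.$$
Fix $m$ so large that $V(n)\le\varepsilon n$ for $n\ge m$. Put $\mathcal G=G_{2\varepsilon}\cup\{w:|w|<m\}$.

Every prefix of a point of $E^{(m)}$ lies in $\mathcal G$. By (2.3), so does every word obtained from such a prefix by changing one digit to $1$. Since $s>1/2$ and $|w|\le1+2\log_2q_w$,
$$K:=\sum_{w\in\mathcal G}(1+|w|)\,q_w^{-2s}<\infty .$$
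Let $\mathcal N(S,r)$ be the least number of closed intervals of length $r$ that cover $S$. Implied constants in this section may depend on $s$ and $K$.

For $x\in X$ and $0<r\le1$, let $z(x,r)$ be the longest prefix $z$ of $x$ with $q_z\le r^{-1/2}$. By (2.1), $|x-\xi_z|<r^{1/2}/q_z$. So the points with a given value of $z$ are covered by at most
$$3(q_z^2r)^{-1/2}\le3(q_z^2r)^{-s}\tag{3.1}$$
intervals of length $r$. Summing over $z\in\mathcal G$ gives
$$\mathcal N(E^{(m)},r)\le3Kr^{-s}.\tag{3.2}$$
Hence $\dim_PE\le\delta$. If $\liminf\log g(r)/\log r>\delta$, then $g(r)\le r^t$ for some $t>\delta$ and all small $r$. So $\mathcal P^g(E)=0$.

For $Q\ge2$, let $Y_Q$ be the set of $x\in E^{(m)}$ such that $|x-b/q|<\psi(Q)$ for some reduced $b/q$ with $Q\le q<2Q$.

**Lemma 3.** *$\mathcal N(Y_Q,r)\ll N_s(Q,r)$ for $0<r\le\psi(Q)$.*

*Proof.* Put $M=1/(Q^2\psi(Q))\ge1$. The two ranges in the definition of $N_s$ meet at $r=(QM)^{-2}$. In the second range, $N_s=M^{1-2s}r^{-s}$.

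If $M\le8$, then $N_s(Q,r)\gg r^{-s}$ in both ranges, and (3.2) suffices.

Let $M>8$. By Legendre's theorem, each $x\in Y_Q$ has a prefix $w$ with $Q\le q_w<2Q$ and $|x-\xi_w|<\psi(Q)$. There are at most $K(2Q)^{2s}$ such words. Thus $\mathcal N(Y_Q,r)\ll Q^{2s}\psi(Q)/r$, which settles the first range.

Now let $r\le(QM)^{-2}$. By (2.1), the digit $a$ following $w$ satisfies $a>M/12$. Since $q_w\le r^{-1/2}$, the word $z=z(x,r)$ is either $w$ or of the form $wav$, with $v$ possibly empty.

By the first bound in (3.1), the number of intervals needed for the points with $z=w$ is
$$\ll Q^{2s}(Q^2r)^{-1/2}=r^{-s}(Q^2r)^{s-1/2}\le r^{-s}M^{1-2s}.$$

If $z=wav$, then $y=w1v$ lies in $\mathcal G$, and $q_z\ge aq_wq_v\ge aq_y/4$. The word $z$ is determined by $y$, a position in $y$, and $a$. By the second bound in (3.1), the number of intervals needed for these points is
$$\ll r^{-s}\sum_{y\in\mathcal G}|y|\,q_y^{-2s}\sum_{a>M/12}a^{-2s}\ll r^{-s}M^{1-2s}.\qquad∎$$

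Suppose that $\Lambda_t$ is bounded for some $t\in(\delta,1)$, and take $s\in(\delta,t)$. In both ranges,
$$N_s(Q,r)\le Q^{-2(t-s)}N_t(Q,r).$$
Choose $r_j\le\psi(2^j)$ so that $N_t(2^j,r_j)g(r_j)$ is bounded in $j$. By Lemma 3,
$$\sum_j\mathcal N(Y_{2^j},r_j)\,g(r_j)\ll\sum_j2^{-2j(t-s)}<\infty .$$
Every point of $E^{(m)}\cap W(\psi)$ lies in infinitely many $Y_{2^j}$. So this set is $\mathcal H^g$-null. Taking the union over $m$ gives $\mathcal H^g(E\cap W(\psi))=0$.

## 4. Theorem A: the infinite cases

Apply Lemma 2 with $\varepsilon=1/k$ to obtain $(\mathcal B_k,\pi_k,s_k)$. Lowering $s_k$ preserves the bound on $\pi_k$, so we may assume $1>s_1\ge s_2\ge\dots>\delta$. Let $\ell_k$ be the length of the words in $\mathcal B_k$, and put $b_k=\max_{v\in\mathcal B_k}2q_v$. Appending a word of $\mathcal B_k$ multiplies a denominator by at most $b_k$.

### Construction

Fix $u_0$ with $I_{u_0}\subset U$. Integers $Q_1<Q_2<\cdots$ will be chosen inductively. Put
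$$M_k=\frac1{Q_k^2\psi(Q_k)},\qquad A_k=\lceil b_k^2M_k\rceil .$$
Stage $k$ starts from the random word $u_{k-1}$ and has two steps.

1. Append independent blocks with law $\pi_k$ until the denominator is first at least $Q_k/b_k$. Call the result $w_k$.
2. Put $u_k=w_ka$, where $a$ is uniform among the integers in $[A_k,2A_k)$.

There are finitely many possibilities for $u_{k-1}$. We require $Q_k$ to be so large that stage $k$ always uses at least $k(k+\ell_{k+1})$ blocks. Then
$$Q_k/b_k\le q_{w_k}<Q_k,\qquad Q_kM_k\le q_{u_k}\le8b_k^2\,Q_kM_k.\tag{4.1}$$
Let $\mu$ be the law of the resulting number $x$.

Every such $x$ lies in $W(\psi)$, since (2.1) and (4.1) give
$$|x-\xi_{w_k}|<\frac1{A_kq_{w_k}^2}\le\psi(Q_k)\le\psi(q_{w_k}).$$
For $|u_k|\le n<|u_{k+1}|$, the word $x|n$ consists of $u_0$, complete blocks, $k$ inserted digits, and fewer than $\ell_{k+1}$ further digits. Since $k+\ell_{k+1}\le n/k$, (2.2) gives
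$$\Delta(x|n)\le|u_j|+n/j+n/k\qquad(1\le j\le k).$$
So $x\in E$, and $\mu$ is carried by $Y$.

### Mass estimates

The constants in $\ll_k$ may depend on $u_0$, on $\psi$, on the block systems and on $Q_1,\dots,Q_{k-1}$. They do **not** depend on $Q_k,Q_{k+1},\dots$.

The digits of $x$ determine all the random choices. So the possible values of the word at a stopping time have disjoint cylinders. If $z=u_{k-1}v_1\cdots v_n$ occurs during stage $k$, then
$$\mu(I_z)=\mu(I_{u_{k-1}})\prod_i\pi_k(v_i)\le\mu(I_{u_{k-1}})\,(q_{u_{k-1}}/q_z)^{2s_k}.\tag{4.2}$$
We also use a counting bound: if $\mu$ is carried by disjoint intervals of length at least $\rho$ and mass at most $\eta$, then $\mu(J)\le\eta(2+|J|/\rho)$ for every interval $J$.

Write $Q=Q_k$, $M=M_k$ and $s=s_{k+1}$. Let $J$ be an interval of length $r$.

**(a) $r\le8Q^{-2}$.** The cylinders $I_{w_k}$ have length at least $Q^{-2}/2$. By (4.1) and (4.2) they have mass $\ll_kQ^{-2s_k}$. Hence
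$$\mu(J)\ll_kQ^{-2s_k}\le Q^{-2s}=1/N_s(Q,\psi(Q)).$$

**(b) $(QM)^{-2}\le r\le\psi(Q)$.** The cylinders $I_{u_k}$ have length $\gg_k(QM)^{-2}$ and mass $\ll_kQ^{-2s}M^{-1}$. Hence
$$\mu(J)\ll_kQ^{-2s}M^{-1}\,r\,(QM)^2=1/N_s(Q,r).$$

**(c) $Q_{k+1}^{-2}\le r\le(QM)^{-2}$.** Stop stage $k+1$ at the first word $z$, possibly $u_k$ itself, with $q_z\ge r^{-1/2}/b_{k+1}$. This happens no later than $w_{k+1}$. We have $q_z\le\max\{r^{-1/2},q_{u_k}\}\ll_kr^{-1/2}$, so $|I_z|\gg_kr$. By (4.2),
$$\mu(J)\ll_kQ^{-2s}M^{-1}\,(QM)^{2s}\,r^s=1/N_s(Q,r).$$

For $\psi(Q)\le r\le Q^{-2}$ we use (a) together with $g(\psi(Q))\le g(r)$. The three estimates then give
$$\Lambda_{s_{k+1}}(Q_k)\,\mu(J)\le C_k\,g(|J|)\qquad\big(Q_{k+1}^{-2}\le|J|\le Q_k^{-2}\big).\tag{4.3}$$
Here $C_k$ is the largest of the three implied constants, and it is known before $Q_k$ is chosen.

### Choice of $Q_k$

*Hausdorff measure.* Suppose $\Lambda_s$ is unbounded for every $s\in(\delta,1)$. Choose $Q_k$ large with $\Lambda_{s_{k+1}}(Q_k)\ge kC_k$. Then (4.3) gives $\omega(r)/g(r)\to0$, and Lemma 1 applies.

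*Packing measure.* Suppose $\liminf\log g(r)/\log r\le\delta$. Since $s_k>\delta$, there are arbitrarily small $r_k$ with $g(r_k)\ge kC_kr_k^{s_k}$. Take $Q_k=\lceil r_k^{-1/2}\rceil$. Then $2r_k\le8Q_k^{-2}$, so (a) gives
$$\omega(2r_k)\le C_kr_k^{s_k}\le g(r_k)/k.$$
Again Lemma 1 applies.

This proves Theorem A with $\delta$ in place of $D$. For $\psi(q)=q^{-2}$ we have
$$\Lambda_s(q)=\inf_{r\le q^{-2}}g(r)r^{-s}.$$
This is unbounded for all $s\in(\delta,1)$ exactly when $\limsup\log g(r)/\log r\le\delta$. Taking $g(r)=r^t$ shows that $\delta=D$. Theorem A and part 1 of the Corollary follow. ∎

## 5. Proof of Theorem B

We use Khintchine's theorem in the following form [BDV]: if $\theta$ is non-increasing and $\sum q\theta(q)=\infty$, then almost every $x$ satisfies $|x-b/q|<\theta(q)$ for infinitely many reduced $b/q$.

We also use an elementary fact. If $\theta_1,\theta_2$ are non-increasing, $\sum q\theta_1(q)=\infty$ and $\theta_2(q)\ge cq^{-2}$, then
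$$\sum q\min\{\theta_1(q),\theta_2(q)\}=\infty.\tag{5.1}$$
Indeed, either $\theta_1\le\theta_2$ eventually, or infinitely many ranges $[q/2,q]$ each contribute at least $c/4$.

**Part 1.** The convergence case follows from the natural cover of $W(\psi)$. Assume that the series diverges. By (5.1) we may decrease $\psi$ so that $\psi(q)\le1/(2q^2)$.

Since $E$ has full measure, there are constants $L_k$ such that
$$K_k=\{y\in X:\Delta(y|n)\le n/k+L_k\text{ for all }n\}$$
has Lebesgue measure greater than $1-2^{-k-3}$. For any word $u$, the set $I_u\cap T^{-|u|}K_k$ then fills all but a fraction $2^{-k-2}$ of $I_u$.

We construct finite sets $\mathcal U_k$ of words with disjoint cylinders, and measures $\mu_k$ carried by these cylinders, with constant density on each. Start with $\mathcal U_0=\{u_0\}$, where $I_{u_0}\subset U$, and let $\mu_0$ be normalised Lebesgue measure on $I_{u_0}$.

At step $k$, let $H$ be the maximal density of $\mu_{k-1}$. Put
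$$\eta=\frac{2^{-k}}{8H},\qquad\theta(q)=\min\Big\{\eta\,g(\psi(q)),\frac1{2q^2}\Big\},\qquad R_w=\{x\in I_w:|x-\xi_w|<\theta(q_w)\}.$$
Then $R_w$ is an interval of length $\theta(q_w)$, and $\theta(q)\ge\psi(q)$ for large $q$. By (5.1) and the theorems of Khintchine and Legendre, almost every $x$ lies in $R_w$ for infinitely many of its prefixes $w$.

For each $u\in\mathcal U_{k-1}$, Vitali's covering theorem therefore gives finitely many disjoint intervals $R_w$, with $w=uv$, such that:

- they cover all but a fraction $2^{-k-1}$ of $I_u$;
- each $v$ is a prefix of a point of $K_k$;
- $|v|\ge k(|u|+L_k+L_{k+1}+1)$ and $\theta(q_w)\ge\psi(q_w)$.

For each chosen $w$, take finitely many consecutive cylinders $I_{wa}$ within distance $\psi(q_w)$ of $\xi_w$, of total length at least $\psi(q_w)/4$. This is possible because $d_1\ge\psi(q_w)$ and $d_{a+1}\ge d_a/2$. These cylinders lie in $R_w$. Let $\mathcal U_k$ consist of all these words $wa$. Define $\mu_k$ by spreading each mass $\mu_{k-1}(R_w)$ uniformly over the cylinders taken in $R_w$, and discarding the remaining mass.

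Every $\mu_k$ has total mass at least $1/2$. Let $\mu$ be a weak limit point. Since each $\mathcal U_k$ is finite, $\mu$ is carried by the compact set of irrationals $x$ that have a prefix $u_k\in\mathcal U_k$ for every $k$.

Such an $x$ lies in $W(\psi)\cap U$. The conditions on $v$ give $\Delta(u_k)+L_{k+1}\le2|u_k|/k$. Hence $\Delta(x|n)\le3n/k$ for $|u_k|\le n<|u_{k+1}|$, and $x\in E$.

Let $J$ be an interval. At step $k$, it can gain mass only from intervals $R_w$ that meet $J$ without being contained in it. There are at most two of these. Each contributes at most
$$H\eta\,g(\psi(q_w))\min\{1,\,4|J|/\psi(q_w)\}\le4H\eta\,g(|J|),$$
by the monotonicity of $g(r)$ and of $g(r)/r$. So $\mu_k(J)\le\mu_{k-1}(J)+2^{-k}g(|J|)$. Passing to the limit, first for open intervals and then by continuity of $g$, we get
$$\mu(J)\le\mu_k(J)+2^{-k}g(|J|)\qquad\text{for every }k.$$
Each $\mu_k$ has bounded density, and $r=o(g(r))$. Therefore $\omega(r)=o(g(r))$, and Lemma 1 applies.

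**Part 2.** Again we may assume $\psi(q)\le1/(2q^2)$. Use the same construction with $\theta(q)=1/(2q^2)$. At step $k$, choose $r_k<1/k$ with $g(r_k)\ge4kHr_k$, and use only intervals $R_w$ shorter than $r_k$. Later steps do not increase the mass of any of these intervals. So $\mu(J)\le H(|J|+2r_k)$ for every interval $J$, and $\omega(2r_k)\le g(r_k)/k$. Lemma 1 applies. ∎

## 6. The Corollary, and a counterexample for other maps

Part 1 of the Corollary was proved in Section 4. Part 2 follows from the second parts of Theorems A and B.

For part 3, the case of typical $E$ and $\tau=2$ is clear, so we exclude it. Take $\psi(q)=q^{-\tau}$ and $g(r)=r^t$ with $0<t\le D$ and $t<1$. For atypical $E$ and $s>D$, the function $N_s(q,r)r^t$ is decreasing in $r$, so $\Lambda_s(q)=q^{2s-\tau t}$. Theorem A gives
$$\mathcal H^t\big(E\cap W(q^{-\tau})\big)=\begin{cases}\infty,&\tau t\le2D,\\0,&\tau t>2D.\end{cases}$$
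For typical $E$, Theorem B gives the same statement.

Take $t=2D/\tau$ and remove the $\mathcal H^t$-null sets $E\cap W(q^{-\tau-1/n})$. This leaves a set of infinite measure whose points have exponent exactly $\tau$. For the upper bound on the dimension when $\tau>2$, note that points of exponent $\tau$ lie in $W(q^{-\tau'})$ for all $\tau'\in(2,\tau)$. For $\tau=2$ the upper bound is $\dim_HE=D$. ∎

**Counterexample.** Consider a piecewise linear map with full branches of lengths $\ell_j\asymp j^{-2}\log^{-4}(j+1)$. By [FJLR], the set where the digit $1$ has frequency one has dimension $1/2$.

For $0<\theta<1$, the cylinders $I$ of rank $n$ with at most $\varepsilon n$ other digits satisfy
$$\sum|I|^{1/2}\le\theta^{-\varepsilon n}\Big(\ell_1^{1/2}+\theta\sum_{j\ge2}\ell_j^{1/2}\Big)^n .$$
This tends to $0$ if first $\theta$ and then $\varepsilon$ is chosen small. So the set has $\mathcal H^{1/2}$-measure zero, whereas for the Gauss map the corresponding set has infinite measure. The difference is the divergence (2.4).

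## 7. Proof of Theorem C

### Part 1

The digit partition has finite entropy, since $-\sum p_j\log p_j\le-\sum p_j\log|I_j|<\infty$. For $\nu\in\mathcal M(p)$, put $H_n(\nu)=-\sum_{|w|=n}\nu(I_w)\log\nu(I_w)$. Then
$$H_n(\nu)\ge nh(\nu),\qquad\frac{H_n(\nu)}n\to h(\nu),\qquad\sum_{|w|=n}\nu(I_w)\log q_w^2=n\lambda(\nu)+O(1).\tag{7.1}$$
Also $0<\lambda(\nu)\le2\sum p_j\log(j+1)<\infty$, and $h(\nu)\le\lambda(\nu)$ by Jensen's inequality. So $0\le d\le1$, and
$$\sup_{\mathcal M(p)}(h-d\lambda)=0.\tag{7.2}$$

*A family of Gibbs measures.* Give the convex set $\mathcal Y=[1/16,64]^{\mathcal A}$ the product topology, in which it is compact. For $y\in\mathcal Y$, put $c_j=y_jp_jj^{2d}$ and $\Omega(w)=c_wq_w^{-2d}$. Then
$$\Omega(j)=y_jp_j,\qquad\tfrac14\Omega(u)\Omega(v)\le\Omega(uv)\le\Omega(u)\Omega(v).$$
Let $\Xi_n=\sum_{w\in\mathcal A^n}\Omega(w)$. By Fekete's lemma, $\rho=\lim\Xi_n^{1/n}$ exists and $\rho^n\le\Xi_n\le4\rho^n$. In particular $1/64\le\rho\le64$.

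Under the probability $\Omega/\Xi_N$ on $\mathcal A^N$, the chance of seeing $w$ at a given position lies between $\frac1{64}\Omega(w)\rho^{-|w|}$ and $16\,\Omega(w)\rho^{-|w|}$. Average over positions and let $N\to\infty$ along a subsequence. The upper bound is summable over words of each length, so no mass is lost. We obtain an invariant probability measure $\mu_y$ on $\mathcal A^{\mathbb N}$ with
$$\tfrac1{64}\,\Omega(w)\rho^{-|w|}\le\mu_y(I_w)\le16\,\Omega(w)\rho^{-|w|}.\tag{7.3}$$

Let $\mu$ be any invariant probability measure on $\mathcal A^{\mathbb N}$ that satisfies (7.3) for some $\rho>0$. Summing over $w$ shows that $\rho$ is the number above. Moreover $\mu(I_{uv})\gg\mu(I_u)\mu(I_v)$, and hence
$$\mu(I_u\cap T^{-|u|}S)\gg\mu(I_u)\mu(S)\qquad\text{for all Borel }S.$$
For invariant $S$ this gives $0=\mu(S^c\cap S)\gg\mu(S^c)\mu(S)$. So $\mu$ is ergodic. It is equivalent to $\mu_y$, and therefore equal to it.

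*Prescribing the frequencies.* The measures $\mu_y$ form a tight family, because $\mu_y(I_j)\ll p_j$ uniformly. The bounds (7.3) pass to limits. By the uniqueness just proved, $\rho$ and $\mu_y(I_j)$ are continuous in $y$. So
$$y\longmapsto\Big(\frac{y_jp_j}{\rho\,\mu_y(I_j)}\Big)_{j\in\mathcal A}$$
is continuous, and it maps $\mathcal Y$ into itself by (7.3).

By the Schauder–Tychonoff theorem, this map has a fixed point $y$. There $\mu_y(I_j)=p_j/\rho$, and summing over $j$ gives $\rho=1$. Put $\mu_p=\mu_y\in\mathcal M(p)$.

*Maximality and uniqueness.* The series $\beta=\sum p_j\log c_j$ converges absolutely. For $\nu\in\mathcal M(p)$, (7.1) and (7.3) give
$$0\le\sum_{|w|=n}\nu(I_w)\log\frac{\nu(I_w)}{\mu_p(I_w)}=-H_n(\nu)+nd\lambda(\nu)-n\beta+O(1).\tag{7.4}$$
Thus $h(\nu)-d\lambda(\nu)\le-\beta$, with equality for $\nu=\mu_p$. By (7.2), $\beta=0$ and $\mu_p$ is a maximiser.

If $\nu$ is any maximiser, then $H_n(\nu)\ge nd\lambda(\nu)$, so (7.4) is bounded in $n$. The martingale $\nu(I_{x|n})/\mu_p(I_{x|n})$ is then bounded in $L\log L(\mu_p)$, hence uniformly integrable. So $\nu$ is absolutely continuous with respect to $\mu_p$, and $\nu=\mu_p$ by ergodicity.

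*The maximiser is not Bernoulli.* Let $a\ne b$ belong to $\mathcal A$, so that $d>0$. If $\mu_p$ were Bernoulli, (7.3) would give $q_{a^nb^n}\asymp q_{(ab)^n}$.

Write $a=2\sinh u$ and $b=2\sinh v$. The recurrence for denominators gives $q_{a^nb^n}\asymp e^{n(u+v)}$ and $q_{(ab)^n}\asymp e^{nt}$, where $t>0$ and $2\cosh t=ab+2$. But
$$2\cosh(u+v)=ab+2\cosh(u-v)>ab+2,$$
which is a contradiction.

### Part 2

Write $\sigma=\sigma(p)$. Since $p_j\log^+(j^{-2s}/p_j)\le j^{-2s}$, we have $\sigma\le1/2$. Let $a_n$ be the $n$th partial quotient of $x$. For ergodic $\nu\in\mathcal M(p)$, the ergodic theorem and $\sum p_j\log j=\infty$ give
$$n=o(\log q_{x|n})\qquad\nu\text{-almost everywhere}.\tag{7.5}$$

*Upper bound.* Let $t>s>\sigma$. By the ergodic theorem, for $\nu$-almost every $x$,
$$\sum_{i\le n}\log\frac1{p_{a_i}}\le2s\sum_{i\le n}\log a_i+O(n)\le(2s+o(1))\log q_{x|n}.$$
So $|I_{x|n}|^t\le p_{a_1}\cdots p_{a_n}$ for all large $n$. For each $n$, the cylinders with this property satisfy $\sum|I_w|^t\le1$. Hence $\dim_H\nu\le t$, and so $\dim_H\nu\le\sigma$.

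*Attainment.* If $\sigma=0$, the Bernoulli measure attains the bound. Otherwise choose $0<t_k<\sigma$ with $t_k\uparrow\sigma$. Partition $\mathcal A$ into finite sets $\mathcal A_1,\mathcal A_2,\dots$ such that
$$\sum_{j\in\mathcal A_k}p_j\log\frac1{p_j(j+1)^{2t_k}}\ge1 .$$
To do so, put the least unused digit in $\mathcal A_k$, and then add unused digits with positive terms. The positive terms have infinite sum because $t_k<\sigma$.

Let $m_k=\sum_{j\in\mathcal A_k}p_j$, and let $p^{(k)}$ be $p$ conditioned on $\mathcal A_k$. Let $h_k$ be the entropy of $p^{(k)}$, and put $l_k=2\sum_jp_j^{(k)}\log(j+1)$. Then
$$m_k(h_k-t_kl_k)\ge1-m_k\log(1/m_k)>0.\tag{7.6}$$

Choose integers $N_k$ such that $\log(j+1)$ and $\log(1/p_j)$ are at most $N_k^{1/4}$ for $j\in\mathcal A_k$. Put
$$e_k=\min\{m_k/2,\ m_{k+1}/2,\ 2^{-k}/N_{k+1}\}.$$
Let $(\kappa_n)$ be the stationary Markov chain on $\mathbb N$ with marginal $(m_k)$ and transition probabilities
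$$P(k,k+1)=e_k/m_k,\qquad P(k+1,k)=e_k/m_{k+1},$$
which otherwise stays where it is. The probability that it crosses from $k$ to $k+1$ by time $N_{k+1}$ is at most $2^{-k}$. By the Borel–Cantelli lemma, almost surely
$$N_{\kappa_n}\le n\quad\text{for all large }n.\tag{7.7}$$

Given $\kappa$, choose the digits $a_n$ independently with laws $p^{(\kappa_n)}$, and call the resulting measure $\mu^\kappa$. Unconditionally, the digits form an irreducible stationary Markov chain with marginal $p$. So $\mu=\mathbb E\,\mu^\kappa$ is an ergodic element of $\mathcal M(p)$.

Fix $\kappa$ satisfying (7.7). The variables $\log(a_n+1)$ and $\log p^{(\kappa_n)}_{a_n}$ are then $O(n^{1/4})$. Kolmogorov's strong law gives, $\mu^\kappa$-almost surely,
$$-\log\mu^\kappa(I_{x|n})=\sum_{i\le n}h_{\kappa_i}+o(n),\qquad2\log q_{x|(n+1)}\le\sum_{i\le n}l_{\kappa_i}+o(n).$$
Fix $0<t<t'<\sigma$. By (7.6), $h_k\ge t'l_k-O(1)$ uniformly in $k$. Together with (7.5), this shows that for almost every $\kappa$ and $\mu^\kappa$-almost every $x$ there is a constant $C$ with
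$$\mu^\kappa(I_{x|n})\le C\,q_{x|(n+1)}^{-2t}\qquad\text{for all }n\ge0.\tag{7.8}$$

Let $S$ be a Borel set with $\mu(S)=1$. Choose such a $\kappa$ with $\mu^\kappa(S)=1$. Choose $S'\subset S$ of positive $\mu^\kappa$-measure on which (7.8) holds with a single constant $C$.

Let $J$ be an interval of length $r\le1$, and consider the cylinders $I_{z(x,r)}$ for $x\in S'\cap J$, with $z(x,r)$ as in Section 3. They have length at least $r/2$, and mass at most $Cr^t$ by (7.8). The maximal ones are disjoint and meet $J$, so there are at most four of them. Hence $\mu^\kappa(S'\cap J)\le4Cr^t$.

The mass distribution principle gives $\dim_HS\ge t$. Letting $t\uparrow\sigma$, we conclude that $\dim_H\mu=\sigma$. ∎
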